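\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Op}[1]{\mathcal{O}(#1)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\phiv}{\boldsymbol{\phi}}
\newcommand{\psiv}{\boldsymbol{\psi}}
\newcommand{\etav}{\boldsymbol{\eta}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\Phim}{\boldsymbol{\Phi}}
\newcommand{\Psim}{\boldsymbol{\Psi}}
\newcommand{\Sigmam}{\boldsymbol{\Sigma}}
\newcommand{\Xim}{\boldsymbol{\Xi}}
\newcommand{\Bc}{\mathcal{B}}
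\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\gt}{\widetilde{\mathbf{g}}}
\newcommand{\Gt}{\widetilde{\mathbf{G}}}
\newcommand{\vt}{\widetilde{\mathbf{v}}}
\newcommand{\Vt}{\widetilde{\mathbf{V}}}

\title{A Short Proof of the Decoupling Principle for Multiuser Orthogonal Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the finite-sample decoupling theorem of \c{C}akmak, Yan, Fengler, Caire, and Liu for multiuser orthogonal approximate message passing (MU-OAMP). The theorem concerns the model $\m y=\sum_u\m H_u\Xim_u\m s_u+\m n$ with independent right-unitarily invariant precoders $\Xim_u$ and non-separable signals and denoisers. It states that each iterate equals the signal plus Gaussian noise, up to an error whose Euclidean norm has dimension-free moments. The original proof follows the algorithm and uncovers the Haar factors of the precoders along the way. We go in the opposite direction: we first sample a Gaussian trajectory, and then choose unitary matrices for which this trajectory nearly solves the iteration. A martingale argument shows that these matrices are exactly Haar distributed, and Lipschitz continuity finishes the proof. No concentration inequality is applied to the iterates. The argument also covers a singular effective noise covariance, which the hypotheses allow but the original proof does not treat. Finally, we show by example that the concentration hypothesis of the theorem must be read as including the initialization.
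\end{abstract}

\section{Introduction}

Consider $U$ users who share a linear channel with Gaussian noise, so that the receiver observes
\begin{equation}\label{model}
\m y=\sum_{u=1}^U\m A_u\m s_u+\m n,\qquad \m A_u\doteq\m H_u\Xim_u .
\end{equation}
Here $\m s_u\in\CC^{N_u}$ is the signal of user $u$, $\m H_u\in\CC^{L\times L}$ is its channel matrix, $\Xim_u\in\CC^{L\times N_u}$ is its precoder, and $\m n\sim\CN(\m 0,\sigma^2\Id_L)$. The precoders are independent and right-unitarily invariant. We can therefore write
\begin{equation}\label{factor}
\m A_u=\m Q_u\m O_u ,
\end{equation}
where the $\m O_u$ are independent $N_u\times N_u$ Haar unitary matrices, and $\m Q_u$ collects the channel and the other factors of the precoder. The entries of $\m s_u$ may be dependent, as they are in a coded system.

For one user, the signal can be estimated by orthogonal/vector approximate message passing (OAMP/VAMP) \cite{ma,rangan,takeuchi}. \c{C}akmak, Yan, Fengler, Caire, and Liu \cite{source} extended this method to \eqref{model}. Their main theorem says that the $t$th iterate for user $u$ satisfies
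\[
\m r_u^{(t)}=\m s_u+\phiv_u^{(t)}+\Op1 ,
\]
where $\phiv_u^{(t)}$ is a Gaussian process described by a state evolution (SE). The first two terms on the right are typically of norm $\sqrt L$, while the norm of the remainder has bounded moments of every order. This paper gives a simpler proof of that theorem.

\subsection{Overview of Contributions}

The algorithm uses $\m O_u$ in two ways. It multiplies the errors of the denoiser by $\m O_u$, and it multiplies the outputs of a linear filter by $\m O_u^\dagger$. The SE predicts the four families of vectors involved: the errors $\m E_u$, their images $\m P_u$, the filter outputs $\Psim_u$, and their images $\Phim_u$. Such vectors can be sampled from independent Gaussians without any unitary matrix. The Gram matrices of $[\m E_u,\Phim_u]$ and $[\m P_u,\Psim_u]$ then nearly agree, so some unitary matrix nearly maps the first pair to the second. We show that this matrix can be chosen to be exactly Haar and independent of the signals and the noise (Lemma~\ref{haar}). The sampled trajectory is thus an approximate solution of the true iteration, and by Lipschitz continuity it is close to the exact solution.

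The proof in \cite[Section~VI]{source} derives a Haar-free recursion with the same law as the algorithm. It then carries four coupled estimates, on empirical Cholesky factors and memory terms, through an induction that invokes concentration at each step. Our proof needs neither that recursion nor that induction. Concentration is applied only to explicit functions of Gaussian vectors, for all iterations at once, and it comes from a single classical inequality. The iterates of the algorithm enter only in the last few lines, through the triangle inequality.

We also settle two points about the hypotheses. First, the proof in \cite{source} needs the covariance of $\phiv_u^{(t)}$ across iterations to be positive definite, which does not follow from the assumptions. Our proof does not need it (Remark~\ref{rem-singular}). Second, the concentration assumption of \cite{source} must cover the initial estimate $\EE[\m s_u]$ as well as the denoiser outputs. This is automatic for centered signals and is used implicitly in \cite{source}. Without it the theorem is false (Remark~\ref{rem-zero}).

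\subsection{Related Works}

The classical route to SE is to condition the random matrix on the past iterates \cite{bolthausen,bayati}. For Haar matrices this was done in \cite{rangan,takeuchi}, with non-separable denoisers in \cite{fletcher}, and with finite-sample bounds for separable denoisers in \cite{cademartori}. Lu's Householder Dice \cite{lu} turns the conditioning into a matrix-free recursion, which is the starting point of \cite{clo,cc,source}. To our knowledge, \cite{source} contains the only previous proof of the theorem considered here.

We borrow two ideas. (i) The interlaced Gram--Schmidt frames are those of \cite{lu}, in the form used in \cite{cc,source}. Lemma~\ref{haar} rests on the same invariance property as \cite{lu} and as the subgroup algorithm \cite{ds}. We use it to generate the matrix from the frames rather than to eliminate the matrix. (ii) The plan of proving concentration only for an explicit comparison process, and transferring it by Lipschitz stability, is due to Reeves \cite{reeves}, who also orthogonalizes the comparison process instead of the iterates. His work treats the Gaussian orthogonal ensemble. It builds the comparison process from the matrix, with an additive correction taken from an independent copy, and its error bounds assume a positive definite covariance. In our construction the trajectory comes first and no correction is needed.

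\subsection{Organization}

Section~\ref{sec-frame} recalls the algorithm and states the theorem, and Section~\ref{sec-proof} proves it. Section~\ref{sec-conc} concludes. Appendices~\ref{app-prelim} and~\ref{app-aux} contain the auxiliary proofs. Appendix~\ref{app-ex} contains examples that are not needed for the proof.

\subsection{Notations}

We write $[T]=\{1,\dots,T\}$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\norm{\cdot}_2$ denotes the spectral norm. We put $|\m X|\doteq(\m X^\dagger\m X)^{1/2}$. In dimension $N$, we put $\ip{\m a,\m b}\doteq\m a^\dagger\m b/N$ and $\ip{\m X}\doteq{\rm tr}(\m X)/N$. The Jacobian $\eta'$ consists of the Wirtinger derivatives $\partial\eta_i/\partial r_j$. A \emph{standard Gaussian} vector or matrix has independent $\CN(0,1)$ entries. A matrix with $T$ columns is denoted by a capital letter and its columns by the matching small letter, e.g., $\Phim=[\phiv^{(1)},\dots,\phiv^{(T)}]$.

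The Gram--Schmidt procedure $\mathcal{GS}$ returns unit vectors. If an input lies in the span of the earlier outputs, it is replaced by the first coordinate vector outside that span. Eigenvectors and polar factors are chosen measurably.

\section{The MU-OAMP Framework}\label{sec-frame}

The algorithm of \cite{source} uses filters $\Sigmam^{(t)}\geq\m 0$ of size $L\times L$ and denoisers $\eta_u(\cdot\,;\tau):\CC^{N_u}\to\CC^{N_u}$. Let $\Dc$ be the $\sigma$-field generated by $\{\m Q_u\}$ and $\{\Sigmam^{(t)}\}$. Throughout, $\EE$ denotes expectation conditional on $\Dc$. Put $c_u^{(t)}\doteq\ip{\m A_u^\dagger\Sigmam^{(t)}\m A_u}$, which is $\Dc$-measurable. Starting from $\m f_u^{(1)}=\EE[\m s_u]$, the algorithm computes, for $t\in[T]$,
\begin{equation}\label{alg}
\m r_u^{(t)}=\m f_u^{(t)}+\frac{\m A_u^\dagger\Sigmam^{(t)}}{c_u^{(t)}}\Big(\m y-\sum_v\m A_v\m f_v^{(t)}\Big),
\qquad \m f_u^{(t+1)}=f_{u,t}(\m r_u^{(t)}),
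\end{equation}
where
\begin{equation}\label{fdef}
f_{u,t}(\m r)\doteq\frac{\tau_u^{(t)}\eta_u(\m r;\tau_u^{(t)})-\nu_u^{(t)}\m r}{\max(\epsilon_u,\tau_u^{(t)}-\nu_u^{(t)})},
\qquad
\epsilon_u\doteq\frac{\sigma^4}{\ip{\m A_u^\dagger\m A_u}\big(\sigma^2+\lambda_u^{(1)}\ip{\m A_u^\dagger\m A_u}\big)} .
\end{equation}
About the denominator of $f_{u,t}$, we use only that it is $\Dc$-measurable and at least $\epsilon_u$. The scalar parameters come from the following recursion, which combines \cite[Definitions~1 and~2]{source}.

\begin{definition}[Two-time SE]\label{se}
Let $\m e_u^{(1)}\doteq\EE[\m s_u]-\m s_u$, and define recursively
\begin{subequations}
\begin{align}
\Ct_u^{(t,t')}&\doteq\EE\ip{\m e_u^{(t)},\m e_u^{(t')}},\\
\Cc_u^{(t,t')}&\doteq\frac{\big\langle\m A_u^\dagger\Sigmam^{(t')}\big(\sigma^2\Id_L+\sum_v\Ct_v^{(t,t')}\m A_v\m A_v^\dagger\big)\Sigmam^{(t)}\m A_u\big\rangle}{c_u^{(t)}c_u^{(t')}}-\Ct_u^{(t,t')},\label{Cdef}\\
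\m e_u^{(t+1)}&\doteq f_{u,t}(\m s_u+\phiv_u^{(t)})-\m s_u .
\end{align}
\end{subequations}
Given $\Dc$, the $\phiv_u^{(t)}$ are jointly circular Gaussian, centered, and independent of $\m s_u$, with $\EE[\phiv_u^{(t')}(\phiv_u^{(t)})^\dagger]=\Cc_u^{(t,t')}\Id$. Moreover,
\[
\lambda_u^{(t)}\doteq\Ct_u^{(t,t)},\qquad \tau_u^{(t)}\doteq\Cc_u^{(t,t)},\qquad
\nu_u^{(t)}\doteq\tau_u^{(t)}\,\EE\ip{\eta_u'(\m s_u+\phiv_u^{(t)};\tau_u^{(t)})}.
\]
We write $\Ct_u$ and $\Cc_u$ for the resulting $T\times T$ matrices.
\end{definition}

At every stage both matrices are expected Gram matrices (for $\Cc_u$, see \eqref{gram}). They are therefore positive semi-definite, and the recursion is well defined.

\subsection{The High-Dimensional Analysis}

As in \cite{source}, for a random scalar, vector, or matrix $\m X$ and a deterministic $\kappa>0$, we write $\m X=\Op\kappa$ if every unconditional moment of $\norm{\m X}/\kappa$ is bounded uniformly in the dimensions. By the inequalities of Minkowski and H\"older,
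\[
\Op\kappa+\Op{\kappa'}=\Op{\kappa+\kappa'},\qquad \Op\kappa\,\Op{\kappa'}=\Op{\kappa\kappa'},
\]
whatever the dependence between the terms. We use these rules without comment.

\begin{assumption}[Model Assumptions]\label{as1}
\begin{itemize}
\item[(i)] $U$, $T$, and $\sigma^2$ are fixed, and $L/N_u=\Op1$ for all $u$.
\item[(ii)] The $\m O_u$ are Haar distributed, and $\Dc$, $\{\m s_u\}$, $\m n$, $\m O_1,\dots,\m O_U$ are mutually independent.
\item[(iii)] For all $(u,t)$, each of $\norm{\m s_u}/\sqrt{N_u}$, $\norm{\m A_u}_2$, $\norm{\Sigmam^{(t)}}_2$, $1/c_u^{(t)}$, and $1/\tau_u^{(t)}$ is $\Op1$.
\end{itemize}
\end{assumption}

The other two assumptions are stated in the next subsection.

\begin{theorem}[{\cite[Theorem~1]{source}}]\label{th}
Let Assumptions~\ref{as1}--\ref{as3} hold. Let each $\eta_u(\cdot\,;\tau)$ be differentiable, and let its Lipschitz constant and $\norm{\eta_u(\m 0;\tau)}/\sqrt{N_u}$ be at most $K(\tau^p+\tau^{-p})$ for some constants $K,p\geq0$. Then, possibly on an extension of the probability space, there are standard Gaussian matrices $\m Z_u\in\CC^{N_u\times T}$, independent of each other and of $(\Dc,\{\m s_u\},\m n)$, such that $\Phim_u\doteq\m Z_u\Cc_u^{1/2}$ satisfies
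\begin{equation}\label{main}
\m r_u^{(t)}=\m s_u+\phiv_u^{(t)}+\Op1,\qquad (u,t)\in[U]\times[T].
\end{equation}
In particular, $\{\Phim_u\}$ is independent of $\{\m s_u\}$.
\end{theorem}

\begin{corollary}[{Mean Square Error, \cite[Corollary~1]{source}}]\label{cor}
Under the same hypotheses,
\[
\frac1{N_u}\norm{\m s_u-\eta_u(\m r_u^{(t)};\tau_u^{(t)})}^2=\frac1{N_u}\EE\norm{\m s_u-\eta_u(\m s_u+\phiv_u^{(t)};\tau_u^{(t)})}^2+\Op{L^{-1/2}} .
\]
\end{corollary}

\subsection{Additional Assumptions}

\begin{assumption}[Positive definiteness]\label{as2}
There is a constant $\epsilon>0$ such that $\Ct_u>\epsilon\Id_T$ for all $u$.
\end{assumption}

\begin{remark}\label{rem-singular}
It is asserted in \cite[Definition~3]{source} that Assumption~\ref{as2} makes $\Cc_u$ positive definite, and a Cholesky perturbation bound is then applied to $\Cc_u$. Example~1 in Appendix~\ref{app-ex} satisfies all the assumptions and has a singular $\Cc_u$. The proof below never inverts $\Cc_u$.
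\end{remark}

\begin{assumption}[Concentration]\label{as3}
With $\phiv_u^{(t)}$ as in Definition~\ref{se}, put $\etav_u^{(t)}\doteq\eta_u(\m s_u+\phiv_u^{(t)};\tau_u^{(t)})$ for $t\in[T]$, and put $\etav_u^{(0)}\doteq\EE[\m s_u]$. For $0\leq t,t'\leq T$, each of the inner products
\[
\ip{\m s_u,\m s_u},\qquad\ip{\m s_u,\etav_u^{(t)}},\qquad\ip{\etav_u^{(t)},\etav_u^{(t')}},\qquad\ip{\phiv_u^{(t)},\etav_u^{(t)}}\quad(t\geq1),
\]
denoted by $\chi$, satisfies
\begin{equation}\label{selfav}
\EE[\chi\mid\m s_u]=\EE[\chi]+\Op{L^{-1/2}} .
\end{equation}
\end{assumption}

\begin{remark}\label{rem-zero}
The relations \eqref{selfav} are imposed in \cite[Assumption~3]{source} for arbitrary Gaussian covariances, whereas we need them only for the SE covariance. The index $0$ is not displayed there. It adds nothing when $\EE[\m s_u]=\m 0$. In general it adds the relations for $\ip{\m s_u,\etav_u^{(0)}}$ and $\ip{\etav_u^{(0)},\etav_u^{(t)}}$, which the proof in \cite{source} uses when it concentrates the inner products involving $\EE[\m s_u]-\m s_u$. Examples~2 and~3 in Appendix~\ref{app-ex} show that \eqref{main} can fail if either relation is omitted.
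\end{remark}

\section{Proof of Theorem~\ref{th}}\label{sec-proof}

Define the $\Dc$-measurable matrices
\[
\m M_u^{(t)}\doteq\m Q_u^\dagger\Sigmam^{(t)}/c_u^{(t)},\qquad
\m D_{uv}^{(t)}\doteq\delta_{uv}\Id-\m M_u^{(t)}\m Q_v ,
\]
and note that $\ip{\m D_{uu}^{(t)}}=0$. For $\m X\in\CC^{N_u\times T}$, define
\[
\Ec_u(\m X)\doteq\big[\EE[\m s_u]-\m s_u,\ f_{u,1}(\m s_u+\m x^{(1)})-\m s_u,\ \dots,\ f_{u,T-1}(\m s_u+\m x^{(T-1)})-\m s_u\big].
\]
Column $t$ of $\Ec_u(\m X)$ depends on $\m X$ only through $\m x^{(t-1)}$. By \eqref{model} and \eqref{alg}, the residuals $\widehat\phiv_u^{(t)}\doteq\m r_u^{(t)}-\m s_u$ and $\widehat{\m e}_u^{(t)}\doteq\m f_u^{(t)}-\m s_u$ obey
\begin{equation}\label{res}
\widehat\phiv_u^{(t)}=\m O_u^\dagger\Big(\m M_u^{(t)}\m n+\sum_v\m D_{uv}^{(t)}\m O_v\widehat{\m e}_v^{(t)}\Big),
\qquad \widehat{\m E}_u=\Ec_u(\widehat\Phim_u).
\end{equation}

\begin{lemma}\label{bounds}
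The ratios $N_u/L$, the norms $\norm{\m M_u^{(t)}}_2$ and $\norm{\m D_{uv}^{(t)}}_2$, the quantities $\Ct_u$, $\Cc_u$, $\nu_u^{(t)}$, $1/\epsilon_u$, and the Lipschitz constants of $\eta_u(\cdot\,;\tau_u^{(t)})$, $f_{u,t}$, and $\Ec_u$ are all $\Op1$. At the origin these three maps are $\Op{\sqrt L}$ (see Appendix~\ref{pf-bounds}).
\end{lemma}

If some $N_u<2T$, then all dimensions are bounded, every term in \eqref{main} is $\Op1$, and any choice of $\m Z_u$ works. So let $N_u\geq2T$ for all $u$. We keep $(\Dc,\{\m s_u\},\m n)$ and construct the pairs $(\m O_u,\m Z_u)$ so that Assumption~\ref{as1}(ii) holds. This suffices, because $\{\m Z_u\}$ can afterwards be drawn on the original space from its conditional law given all variables of the model.

Let $\m G_u,\Gt_u\in\CC^{N_u\times T}$, $u\in[U]$, be standard Gaussian matrices, independent of each other and of $(\Dc,\{\m s_u\},\m n)$. We drop the index $u$, and write $N$ for $N_u$, whenever only one user is involved.

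\subsection{The Gaussian Trajectory}

Write $\Ct_u=\Bc_u^\dagger\Bc_u$ with $\Bc_u$ upper triangular. By Lemma~\ref{bounds} and Assumption~\ref{as2}, both $\Bc_u$ and $\Bc_u^{-1}$ are $\Op1$. We substitute Gaussian vectors for the products $\m O_v\widehat{\m e}_v^{(t)}$ in \eqref{res}, and define
\begin{equation}\label{psi}
\m P_u\doteq\m G_u\Bc_u,\qquad
\psiv_u^{(t)}\doteq\m M_u^{(t)}\m n+\sum_v\m D_{uv}^{(t)}\m p_v^{(t)} .
\end{equation}

\begin{lemma}\label{channel}
We have $\m G^\dagger\Psim=\Op{\sqrt L}$ and $|\Psim|=\sqrt N\,\Cc^{1/2}+\Op1$ (see Appendix~\ref{pf-channel}).
\end{lemma}

Next, orthonormalize in the order in which the algorithm would meet these vectors:
\begin{equation}\label{frameV}
(\m v^{(1)},\dots,\m v^{(2T)})\doteq\mathcal{GS}(\m g^{(1)},\psiv^{(1)},\dots,\m g^{(T)},\psiv^{(T)}).
\end{equation}
Let $\m V_{\rm o}$ and $\m V_{\rm e}$ be the $N\times T$ matrices formed by the odd and the even members of this frame. Then
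\begin{equation}\label{SR}
\Psim=\sqrt N\,(\m V_{\rm o}\m S+\m V_{\rm e}\m R)
\end{equation}
with upper triangular $T\times T$ matrices $\m S$ and $\m R$. Take a polar decomposition $\m R=\m W|\m R|$ with $\m W$ unitary, and define
\begin{equation}\label{Z}
\m Z\doteq\Gt\m W,\qquad\Phim\doteq\m Z\Cc^{1/2},\qquad\m E\doteq\Ec(\Phim).
\end{equation}
The matrices $\m W_u$ are functions of $(\Dc,\m n,\{\m G_v\})$. Conditionally on these variables and on the signals, the $\m Z_u$ are therefore independent standard Gaussian matrices. Hence they have the independence properties claimed in Theorem~\ref{th}, and $\Phim$ and $\m E$ are distributed as in Definition~\ref{se}.

\begin{lemma}\label{signal}
We have $\m Z^\dagger\m E=\Op{\sqrt L}$ and $\m E^\dagger\m E=N\Ct+\Op{\sqrt L}$ (see Appendix~\ref{pf-signal}).
\end{lemma}

\subsection{The Haar Matrices}

The rotation $\m W$ depends on all $T$ iterations. To define the second frame we therefore use $\Gt\m R$ in place of $\Phim$, since its $t$th column involves only the first $t$ iterations. Put
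\begin{equation}\label{frameVt}
\m X\doteq\Ec(\Gt\m R)\,\Bc^{-1},\qquad
(\vt^{(1)},\dots,\vt^{(2T)})\doteq\mathcal{GS}(\m x^{(1)},\gt^{(1)},\dots,\m x^{(T)},\gt^{(T)}),
\end{equation}
and let $\Vt_{\rm o}$ and $\Vt_{\rm e}$ be the odd and the even parts of this frame. Given everything constructed so far, draw the $\m O_u$ independently, each uniformly among the unitary matrices such that
\begin{equation}\label{plant}
\m O_u\vt_u^{(k)}=\m v_u^{(k)},\qquad k\in[2T].
\end{equation}

\begin{lemma}\label{haar}
The matrices $\m O_1,\dots,\m O_U$ are Haar distributed, independent of each other, and independent of $(\Dc,\{\m s_u\},\m n)$.
\end{lemma}

\begin{proof}
Let $\Fc_0$ be generated by $(\Dc,\{\m s_u\},\m n)$. Form $\Fc_1\subset\dots\subset\Fc_{2T}$ by revealing $\{\m g_u^{(t)}\}_u$ at step $2t-1$ and $\{\gt_u^{(t)}\}_u$ at step $2t$. Since $\Bc$ and $\m R$ are upper triangular, $\psiv^{(t)}$ and column $t$ of $\m R$ are $\Fc_{2t-1}$-measurable, and $\m x^{(t)}$ is $\Fc_{2t-2}$-measurable. Hence both $\m v^{(k)}$ and $\vt^{(k)}$ are $\Fc_k$-measurable. Moreover, one of the two is already $\Fc_{k-1}$-measurable, and the other comes from the Gaussian vector revealed at step $k$.

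Let $\mathcal S_k$ be the set of tuples $(\m O_u)_u$ that satisfy the first $k$ constraints in \eqref{plant}, and let $\mu_k$ be the uniform law on $\mathcal S_k$. Thus $\mu_0$ is the product Haar measure. We claim that
\begin{equation}\label{mart}
\EE[\mu_k\mid\Fc_{k-1}]=\mu_{k-1}.
\end{equation}
Let $k$ be odd and condition on $\Fc_{k-1}$, so that the $\vt_u^{(k)}$ are fixed. Let $\Gamma$ be the compact group of tuples of unitary matrices $(\m U_u)_u$ such that $\m U_u$ fixes $\m v_u^{(1)},\dots,\m v_u^{(k-1)}$. It acts transitively on $\mathcal S_{k-1}$ by left multiplication, so $\mu_{k-1}$ is the only $\Gamma$-invariant probability measure on $\mathcal S_{k-1}$. The effect of this action on $\mu_k$ is to replace $\m v_u^{(k)}$ by $\m U_u\m v_u^{(k)}$. This does not change the conditional law of $(\m v_u^{(k)})_u$, because the new Gaussian vectors are independent and unitarily invariant. So the left side of \eqref{mart} is a $\Gamma$-invariant probability measure on $\mathcal S_{k-1}$, which proves the claim. For even $k$, apply the same argument to $(\m O_u^\dagger)_u$ with the two frames exchanged.

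By \eqref{mart}, the law of $(\m O_u)_u$ given $\Fc_0$ is $\EE[\mu_{2T}\mid\Fc_0]=\mu_0$.
\end{proof}

\subsection{The High-Dimensional Equivalence}

\begin{lemma}\label{approx}
We have $\m O\m E=\m P+\Op1$ and $\m O^\dagger\Psim=\Phim+\Op1$.
\end{lemma}

\begin{proof}
\emph{The first frame.} The vector $\m g^{(t)}$ is independent of $\m v^{(1)},\dots,\m v^{(2t-2)}$, so its projection on their span is $\Op1$. Also $\norm{\m g^{(t)}}=\sqrt N+\Op1$. Hence
\begin{equation}\label{Vo}
\sqrt N\,\m V_{\rm o}=\m G+\Op1 .
\end{equation}
By Lemma~\ref{channel}, $\Psim=\Op{\sqrt L}$ and $\m S=\m V_{\rm o}^\dagger\Psim/\sqrt N=\m G^\dagger\Psim/N+\Op{L^{-1/2}}=\Op{L^{-1/2}}$. By \eqref{SR},
\[
|\m R|^2\ \leq\ |\Psim|^2/N=|\m R|^2+\m S^\dagger\m S\ \leq\ (|\m R|+\norm{\m S}_2\Id)^2 .
\]
The square root preserves the positive semi-definite order \cite[Chapter~V]{bhatia}. So $|\m R|=|\Psim|/\sqrt N+\Op{L^{-1/2}}=\Cc^{1/2}+\Op{L^{-1/2}}$, again by Lemma~\ref{channel}. Since $\Ec$ is Lipschitz, this gives
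\begin{equation}\label{close}
\Gt\m R=\m Z|\m R|=\Phim+\Op1,\qquad \m X\Bc=\Ec(\Gt\m R)=\m E+\Op1 .
\end{equation}

\emph{The second frame.} By \eqref{close}, Lemma~\ref{signal}, and $\Gt=\m Z\m W^\dagger$,
\[
\m X^\dagger\m X/N=\Id+\Op{L^{-1/2}},\qquad \Gt^\dagger\m X/N=\Op{L^{-1/2}} .
\]
We also have $\Gt^\dagger\Gt/N=\Id+\Op{L^{-1/2}}$. Thus the inputs in \eqref{frameVt}, divided by $\sqrt N$, are orthonormal up to $\Op{L^{-1/2}}$. Gram--Schmidt moves such vectors by $\Op{L^{-1/2}}$ (Lemma~\ref{gs} in Appendix~\ref{app-prelim}), so
\begin{equation}\label{Vt}
\sqrt N\,\Vt_{\rm o}=\m X+\Op1,\qquad\sqrt N\,\Vt_{\rm e}=\Gt+\Op1 .
\end{equation}

\emph{Conclusion.} By \eqref{plant}, $\m O\Vt_{\rm o}=\m V_{\rm o}$ and $\m O\Vt_{\rm e}=\m V_{\rm e}$. Combining this with \eqref{SR} and \eqref{Vo}--\eqref{Vt},
\begin{align*}
\m O\m E&=\sqrt N\,\m O\Vt_{\rm o}\Bc+\Op1=\sqrt N\,\m V_{\rm o}\Bc+\Op1=\m P+\Op1,\\
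\m O^\dagger\Psim&=\sqrt N\,(\Vt_{\rm o}\m S+\Vt_{\rm e}\m R)=\Gt\m R+\Op1=\Phim+\Op1 .\qedhere
\end{align*}
\end{proof}

Now run the algorithm with the matrices $\m O_u$ just constructed. By Lemma~\ref{haar}, it has the required law. By Lemma~\ref{approx} and \eqref{psi},
\[
\phiv_u^{(t)}=\m O_u^\dagger\Big(\m M_u^{(t)}\m n+\sum_v\m D_{uv}^{(t)}\m O_v\m e_v^{(t)}\Big)+\Op1,
\qquad\m E_u=\Ec_u(\Phim_u).
\]
This is \eqref{res} up to $\Op1$. Let $d_t\doteq\max_u\norm{\widehat\phiv_u^{(t)}-\phiv_u^{(t)}}$ and $d_0\doteq0$. Subtracting the two recursions and using Lemma~\ref{bounds},
\[
d_t\leq\Op1\,\max_v\norm{\widehat{\m e}_v^{(t)}-\m e_v^{(t)}}+\Op1\leq\Op1\,d_{t-1}+\Op1 .
\]
Hence $d_t=\Op1$ for all $t\in[T]$, which proves Theorem~\ref{th}. \hfill$\blacksquare$

For Corollary~\ref{cor}, \eqref{main} and Lemma~\ref{bounds} let us replace $\m r_u^{(t)}$ by $\m s_u+\phiv_u^{(t)}$ at a cost $\Op{L^{-1/2}}$. We then average over $\m Z_u$ by Lemma~\ref{conc}(i), and over $\m s_u$ by Assumption~\ref{as3}.

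\section{Conclusion and Outlook}\label{sec-conc}

We have proved the decoupling theorem for MU-OAMP by sampling the predicted trajectory first and fitting Haar matrices to it. The orthogonality built into the algorithm enters only through two zero means, one in Lemma~\ref{channel} and one in Lemma~\ref{signal}. The law of the matrices is identified exactly, without any estimate.

Assumption~\ref{as2} is used only to bound $\Bc^{-1}$. It would be of interest to find the best error bound that holds without it. The replica predictions of \cite{source}, on which the Bayes optimality of the algorithm rests, are not addressed here.

\appendices

\section{Preliminaries from High-Dimensional Probability}\label{app-prelim}

We use Pisier's inequality \cite[Theorem~2.2]{pisier} in the following form. If $\xiv$ is a standard Gaussian vector, $h$ is a real, locally Lipschitz function with $h(\xiv)$ integrable, and $p\geq1$, then
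\begin{equation}\label{pisier}
\EE|h(\xiv)-\EE h(\xiv)|^p\leq C_p\,\EE\norm{\nabla h(\xiv)}^p .
\end{equation}
Here $\nabla$ is the gradient in real coordinates, and $C_p$ denotes a constant that depends only on $p$.

\begin{lemma}\label{conc}
Let $\xiv$ be a standard Gaussian vector of dimension $\Op L$, independent of a $\sigma$-field $\mathcal H\supseteq\Dc$.
\begin{itemize}
\item[(i)] Let $a$ and $b$ be $\mathcal H$-measurable vector-valued maps with Lipschitz constants $\Op1$ and with $a(\m 0),b(\m 0)=\Op{\sqrt L}$. Then $a(\xiv)^\dagger b(\xiv)=\EE[a(\xiv)^\dagger b(\xiv)\mid\mathcal H]+\Op{\sqrt L}$.
\item[(ii)] If $\m J$ is an $\mathcal H$-measurable square matrix, then $\EE[|\xiv^\dagger\m J\xiv-{\rm tr}\,\m J|^p\mid\mathcal H]\leq C_p\norm{\m J}^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{pisier}, conditionally on $\mathcal H$, to the real and imaginary parts. In (i), the gradients have norm at most ${\rm Lip}(a)\norm{b(\xiv)}+{\rm Lip}(b)\norm{a(\xiv)}=\Op{\sqrt L}$. In (ii), they have norm at most $\norm{\m J\xiv}+\norm{\m J^\dagger\xiv}$. The square of each of these two terms is a sum of unit exponential variables, weighted by the squared singular values of $\m J$. By Minkowski's inequality, each term has $p$th moment at most $C_p\norm{\m J}^p$.
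\end{proof}

The second tool is a standard perturbation bound for the QR factorization.

\begin{lemma}\label{gs}
Let $\m Y\in\CC^{N\times m}$ with $m\leq N$, and let $\m V$ be the result of applying $\mathcal{GS}$ to its columns. Then $\norm{\m Y-\m V}\leq5\sqrt m\,\norm{\m Y^\dagger\m Y-\Id}$.
\end{lemma}

\begin{proof}
Write $\m Y=\m V\m K$, where $\m K$ is upper triangular with nonnegative diagonal. Then $\norm{\m Y-\m V}=\norm{\m K-\Id}$ and $\delta\doteq\norm{\m Y^\dagger\m Y-\Id}=\norm{\m K^\dagger\m K-\Id}$. If $\delta>1/2$, then $\norm{\m K-\Id}\leq\sqrt m(\sqrt{1+\delta}+1)\leq5\sqrt m\,\delta$. If $\delta\leq1/2$, then $\norm{\m K^{-1}}_2\leq\sqrt2$. Below the diagonal, $\m K^\dagger-\m K^{-1}$ agrees with $\m K^\dagger$. On the diagonal, $|K_{ii}-1/K_{ii}|\geq|K_{ii}-1|$. Therefore
\[
\norm{\m K-\Id}\leq\norm{\m K^\dagger-\m K^{-1}}=\norm{(\m K^\dagger\m K-\Id)\m K^{-1}}\leq\sqrt2\,\delta .\qedhere
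\]
\end{proof}

\section{Proofs of the Auxiliary Lemmas}\label{app-aux}

\subsection{Proof of Lemma~\ref{bounds}}\label{pf-bounds}

Since $\m A_u$ has rank at most $L$, we have $N_u/L\leq\norm{\m A_u}_2^2\norm{\Sigmam^{(t)}}_2/c_u^{(t)}=\Op1$. The bounds on $\m M_u^{(t)}$, $\m D_{uv}^{(t)}$, $\lambda_u^{(1)}$, and $1/\epsilon_u$ are immediate from Assumption~\ref{as1}.

Suppose that $\lambda_v^{(t)}=\Op1$ for all $v$. Then $\tau_u^{(t)}=\Op1$ by \eqref{Cdef}, and $1/\tau_u^{(t)}=\Op1$ by assumption. So $\eta_u(\cdot\,;\tau_u^{(t)})$ has Lipschitz constant $\Op1$ and is $\Op{\sqrt L}$ at the origin. Since $|\nu_u^{(t)}|$ is at most $\tau_u^{(t)}$ times this Lipschitz constant, $\nu_u^{(t)}=\Op1$, and $f_{u,t}$ satisfies the same two bounds by \eqref{fdef}. Hence $\lambda_u^{(t+1)}=\Op1$. By induction, these bounds hold for all $t\in[T]$, and they imply those on $\Ec_u$. Finally, $\Ct_u$ and $\Cc_u$ are positive semi-definite with diagonal entries $\Op1$. \hfill$\blacksquare$

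\subsection{Proof of Lemma~\ref{channel}}\label{pf-channel}

Stack $\m n/\sigma$ and the columns of all the $\m G_v$ into one standard Gaussian vector $\xiv$. Then $\psiv^{(t)}=\m K_t\xiv$, where $\m K_t$ is $\Dc$-measurable and $\norm{\m K_t}_2=\Op1$. Since $\EE\ip{\m g_u^{(t')},\psiv_u^{(t)}}=(\Bc_u)_{t't}\ip{\m D_{uu}^{(t)}}=0$, the first claim follows from Lemma~\ref{conc}(i).

The identity $\ip{\m M_u^{(t)}\m Q_u}=1$ gives
\[
\ip{\m D_{uv}^{(t')}(\m D_{uv}^{(t)})^\dagger}=\ip{\m M_u^{(t')}\m Q_v\m Q_v^\dagger(\m M_u^{(t)})^\dagger}-\delta_{uv}.
\]
Comparing with \eqref{Cdef}, we obtain
\begin{equation}\label{gram}
\EE\ip{\psiv_u^{(t)},\psiv_u^{(t')}}=\sigma^2\ip{\m M_u^{(t')}(\m M_u^{(t)})^\dagger}+\sum_v\Ct_v^{(t,t')}\ip{\m D_{uv}^{(t')}(\m D_{uv}^{(t)})^\dagger}=\Cc_u^{(t,t')} .
\end{equation}

Let $\m a$ be a $\Dc$-measurable unit eigenvector of $\sqrt N\,\Cc^{1/2}$, with eigenvalue $\rho\geq0$, and put $\m K\doteq\sum_ta_t\m K_t$. Then $\Psim\m a=\m K\xiv$, and $\norm{\m K}=\rho$ by \eqref{gram}. It suffices to show that $(|\Psim|-\rho\Id)\m a=\Op1$ and to sum over an eigenbasis. On the event $\rho=0$ we have $\Psim\m a=\m 0$, so this vector vanishes. On the event $\rho>0$, we use
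\[
(|\Psim|+\rho\Id)(|\Psim|-\rho\Id)\m a=(\Psim^\dagger\Psim-N\Cc)\m a .
\]
The $t$th entry of the right side is $\xiv^\dagger\m K_t^\dagger\m K\xiv-{\rm tr}(\m K_t^\dagger\m K)$, and $\norm{\m K_t^\dagger\m K}\leq\rho\norm{\m K_t}_2$. By Lemma~\ref{conc}(ii), the right side divided by $\rho$ is $\Op1$. Since $\norm{(|\Psim|+\rho\Id)^{-1}}_2\leq1/\rho$, the second claim follows. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{signal}}\label{pf-signal}

By Lemma~\ref{bounds} and Lemma~\ref{conc}(i), applied to $\m Z$ given $(\Dc,\m s)$, each $\ip{\m z^{(j)},\m e^{(t)}}$ and each $\ip{\m e^{(t)},\m e^{(t')}}$ is within $\Op{L^{-1/2}}$ of its expectation given $\m s$. It remains to compute these conditional expectations. By \eqref{fdef},
\begin{equation}\label{expand}
\m e^{(1)}=\etav^{(0)}-\m s,\qquad
\m e^{(t+1)}=\alpha_t\big(\tau^{(t)}\etav^{(t)}-\nu^{(t)}\phiv^{(t)}-\nu^{(t)}\m s\big)-\m s\quad(t\geq1),
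\end{equation}
where $\alpha_t$ is $\Dc$-measurable and $0<\alpha_t\leq1/\epsilon_u$.

Fix $j,t\in[T]$ and put $b\doteq(\Cc^{1/2})_{jt}$. Then $\EE\ip{\m z^{(j)},\phiv^{(t)}}=b$. Given $\Dc$, the vector $\m z^{(j)}-(\bar b/\tau^{(t)})\phiv^{(t)}$ is centered and independent of $(\phiv^{(t)},\m s)$. Gaussian integration by parts gives $\EE\ip{\phiv^{(t)},\etav^{(t)}}=\nu^{(t)}$. Hence, by Assumption~\ref{as3},
\begin{equation}\label{stein}
\EE[\ip{\m z^{(j)},\etav^{(t)}}\mid\m s]=\frac b{\tau^{(t)}}\,\EE[\ip{\phiv^{(t)},\etav^{(t)}}\mid\m s]=\frac{b\,\nu^{(t)}}{\tau^{(t)}}+\Op{L^{-1/2}} .
\end{equation}
The inner products of $\m z^{(j)}$ with $\m s$ and with $\etav^{(0)}$ have conditional mean zero. So the two leading terms in \eqref{expand} cancel, and $\EE[\ip{\m z^{(j)},\m e^{(t)}}\mid\m s]=\Op{L^{-1/2}}$ for all $j,t\in[T]$. This proves the first claim.

For the second claim, expand $\ip{\m e^{(t)},\m e^{(t')}}$ by \eqref{expand}, and write each $\phiv$ as a combination of the $\m z^{(j)}$. The coefficients are $\Dc$-measurable and $\Op1$. Up to conjugation, each resulting inner product either is listed in Assumption~\ref{as3}, or is the one in \eqref{stein}, or has a conditional mean that does not depend on $\m s$. Thus each of them satisfies \eqref{selfav}, and
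\[
\EE[\ip{\m e^{(t)},\m e^{(t')}}\mid\m s]=\EE\ip{\m e^{(t)},\m e^{(t')}}+\Op{L^{-1/2}}=\Ct^{(t,t')}+\Op{L^{-1/2}} .
\]
\hfill$\blacksquare$

\section{Examples for Remarks~\ref{rem-singular} and~\ref{rem-zero}}\label{app-ex}

In all three examples, $U=1$, $N=L$, and $\Sigmam^{(t)}=\Id$.

\emph{Example 1 (singular $\Cc$).} Let $T=2$ and $\m Q=\Id$. Let the entries of $\m s$ be independent uniform signs, and let $\eta$ apply $r\mapsto\tanh({\rm Re}\,r)$ entrywise. Assumptions~\ref{as1} and~\ref{as3} hold, the latter because the inner products are averages of i.i.d.\ terms. The matrix $\Ct$ does not depend on $L$. It is the Gram matrix of the scalar variables $-s_1$ and $f(s_1+\phi_1^{(1)})-s_1$, where $f$ is continuous and not constant. These variables are linearly independent, so Assumption~\ref{as2} holds. However, by \eqref{Cdef}, all four entries of $\Cc$ equal $\sigma^2$.

In the next two examples, $L$ is even and $\m Q=\sqrt2\,{\rm diag}(\Id_{L/2},\m 0)$. Then $\m D=\Id-\m Q^\dagger\m Q$ is unitary and traceless, and $\Cc^{(t,t')}=\sigma^2+\Ct^{(t,t')}$. Suppose that each $\widehat{\m e}^{(t)}$ is within $o(\sqrt L)$ of a function of $\m s$ of norm $\Op{\sqrt L}$, where $o(\cdot)$ is meant in probability. Then \eqref{res} gives
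\[
\ip{\widehat\phiv^{(t)},\widehat\phiv^{(t')}}=\sigma^2+\ip{\widehat{\m e}^{(t)},\widehat{\m e}^{(t')}}+o(1).
\]
So \eqref{main} would force
\begin{equation}\label{forced}
\ip{\widehat{\m e}^{(t)},\widehat{\m e}^{(t')}}=\Ct^{(t,t')}+o(1).
\end{equation}

\emph{Example 2 (the relation for $\ip{\m s,\etav^{(0)}}$ is needed).} Let $T=1$, $\eta\equiv\m 0$, and $\m s=\zeta\m 1$, where $\zeta=1$ with probability $3/4$ and $\zeta=-1$ otherwise. All hypotheses hold except \eqref{selfav} for $\ip{\m s,\etav^{(0)}}=\zeta/2$. Here $\Ct^{(1,1)}=3/4$, whereas $\ip{\widehat{\m e}^{(1)},\widehat{\m e}^{(1)}}=(\zeta-1/2)^2\in\{1/4,9/4\}$. So \eqref{forced} fails.

\emph{Example 3 (the relation for $\ip{\etav^{(0)},\etav^{(t)}}$ is needed).} Let $T=2$. Fix orthogonal vectors $\m a$ and $\m b$ of norm $\sqrt L$. Let $\m s=\m a+\zeta\m b$ with a uniform sign $\zeta$, and let $\eta(\m r;\tau)=\ip{\m b,\m r}\m a-\m b$. Then $\nu^{(t)}=0$ and $\tau^{(t)}\geq\sigma^2\geq\epsilon_u$, so $f_{1,t}=\eta$. Also
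\[
\Ct=\begin{bmatrix}1&1\\1&4+\tau^{(1)}/L\end{bmatrix}.
\]
We have $\ip{\m s,\m s}=2$ and $\ip{\m s,\etav^{(0)}}=1$. For $t,t'\geq1$, the expectations given $\m s$ of $\ip{\m s,\etav^{(t)}}$, $\ip{\phiv^{(t)},\etav^{(t)}}$, and $\ip{\etav^{(t)},\etav^{(t')}}$ are $0$, $0$, and $2+\Cc^{(t,t')}/L$. Thus all hypotheses hold except \eqref{selfav} for $\ip{\etav^{(0)},\etav^{(t)}}$, whose conditional mean is $\zeta$.

Now $\widehat{\m e}^{(1)}=-\zeta\m b$. Since $\m O\m b$ is uniform on a sphere and $\m D$ is traceless,
\[
\ip{\m b,\widehat\phiv^{(1)}}=\ip{\m O\m b,\m Q^\dagger\m n}-\zeta\ip{\m O\m b,\m D\m O\m b}=o(1).
\]
Hence $\widehat{\m e}^{(2)}=(\zeta-1)\m a-(1+\zeta)\m b+o(\sqrt L)$ and $\ip{\widehat{\m e}^{(1)},\widehat{\m e}^{(2)}}=1+\zeta+o(1)$. Again \eqref{forced} fails.

\end{document}
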